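\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,paralist}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\KG}{\mathrm{KG}}
\DeclareMathOperator{\aff}{aff}

\begin{document}

\title{Sharp box complex criteria in zero-sum Ramsey theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a prime $p$, Frick et al.\ gave a topological condition on the box complex of a $p$-uniform hypergraph that forces a zero-sum hyperedge in every $\Z/p$-coloring. We (1) extend their theorem to all groups of prime power order. For uniformity $n=p^k$ we (2) find the exact connectivity of the box complex that forces a zero-sum hyperedge, both for abelian $p$-groups with Davenport constant at most $n$ and for those of rank two and exponent $n$. The latter is a topological generalization of Reiher's theorem, formerly the Kemnitz conjecture. Finally, we (3) determine this connectivity for $\Z/n$-colorings and every $n$: it is $2n-3$ for prime powers, $3n-6$ for twice an odd prime power, and infinite otherwise.
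\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Among any $2n-1$ elements of $\Z/n$ there are $n$ that add up to zero. This theorem of Erd\H os, Ginzburg, and Ziv~\cite{EGZ61} has three well-known descendants. Olson~\cite{Ols76} proved it for every group of order $n$, provided the terms may be reordered. Gao~\cite{Gao96} showed that for an abelian group $G$ of order $n$ the exact number of terms needed is $n+D(G)-1$. Here the Davenport constant $D(G)$ is the least length that forces a nonempty zero-sum subsequence. Reiher~\cite{Rei07} confirmed Kemnitz's conjecture that $4n-3$ terms are needed in $(\Z/n)^2$. More generally, the number for $\Z/m\oplus\Z/n$ with $m\mid n$ is $2m+2n-3$; see the survey~\cite{GG06}.

All of these are statements about colorings of complete hypergraphs. Frick, Lehmann Duke, McNamara, Park-Kaufmann, Raanes, Simon, Thornburgh, and Wellner~\cite{F+23} discovered that for $\Z/p$, with $p$ prime, completeness can be replaced by a topological condition of the kind used to bound chromatic numbers~\cite{AFL86,Kri92}. We know of no later improvement of their criterion. In this paper we

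\begin{compactenum}[(i)]
\item extend it, with the same sphere, to every group of prime power order;
\item prove sharp topological versions of the theorems of Gao and Reiher for $p$-groups; and
\item determine the optimal connectivity criterion for $\Z/n$ for every $n$.
\end{compactenum}

\subsection{Colorings by Groups of Prime Power Order}

Let $H$ be an $n$-uniform hypergraph on a finite nonempty set $V$, where always $n\ge2$, and let $G$ be a finite group. A tuple of elements of $G$ is \textbf{zero-sum} if its product in some order is the identity. Given a \textbf{$G$-coloring} $c\colon V\to G$, we call a hyperedge zero-sum if its tuple of colors is.

The faces of the \textbf{box complex} $B(H)$ are the sets $\bigcup_i A_i\times\{i\}\subseteq V\times[n]$ such that $\{a_1,\dots,a_n\}\in H$ for every choice of $a_i\in A_i$. This condition is void when some $A_i$ is empty. (Requiring the $A_i$ to be disjoint in that case too gives an invariant subcomplex, for which the criteria of Theorems~\ref{thm:map} and~\ref{thm:sharp} hold a fortiori.) The symmetric group $\Sym_n$ acts on $B(H)$ and on $W_n=\{x\in\R^n\mid\sum x_i=0\}$. So does any group of order $n$, embedded in $\Sym_n$ by left multiplication. We write $S(U)$ for the unit sphere of a representation $U$.

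Our first result is the following (see Section~\ref{sec:series} for the proof):

\begin{thm}\label{thm:map}
Let $G$ be any group of prime power order $n=p^k$, and let $H$ be an $n$-uniform hypergraph. If there is no $(\Z/p)^k$-equivariant map $B(H)\to S(W_n\oplus W_n)=S^{2n-3}$, then every $G$-coloring of $H$ has a zero-sum hyperedge.
\end{thm}

The case $k=1$ is the main theorem of~\cite{F+23}. For other groups, \cite[Theorem~3.1]{F+23} gives a criterion in terms of linear $G$-equivariant maps. As noted in~\cite[Remark~3.4]{F+23}, its continuous version does not apply even to the complete hypergraph on $2n-1$ vertices unless $G$ is elementary abelian or $\Z/4$. Theorem~\ref{thm:map} avoids this by separating the group of colors from the group of symmetries.

The dimension $2n-3$ takes no account of the structure of $G$, and Theorem~\ref{thm:map} does not cover groups of order larger than $n$. Our main result addresses both points. For a $p$-group $G$, let $J$ be the augmentation ideal of $\F_p[G]$. The \textbf{Loewy length} $L(G)$ is the least $L$ with $J^L=0$. One has $L(G)\le|G|$, and for $G=\bigoplus_i\Z/q_i$ one has $L(G)=1+\sum_i(q_i-1)=D(G)$ by Olson~\cite{Ols69}. See Sections~\ref{sec:algebra} and~\ref{sec:ranktwo} for the proof.

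\begin{thm}\label{thm:sharp}
Let $n$ be a power of the prime $p$, and let $H$ be an $n$-uniform hypergraph. Suppose that either
\begin{compactenum}[\rm(a)]
\item $G$ is a nontrivial $p$-group with $L(G)\le n$, and $r=n+L(G)-1$; or
\item $G=\Z/m\oplus\Z/n$ with $m\mid n$, and $r=2m+2n-3$.
\end{compactenum}
If $B(H)$ is $(r-2)$-connected, or merely receives an $\Sym_n$-equivariant map from an $(r-2)$-connected space, then every $G$-coloring of $H$ has a zero-sum hyperedge. For abelian $G$, the number $r-2$ cannot be lowered.
\end{thm}

For $G=(\Z/p)^k$ and $n=p^k$, part~(a) lowers the connectivity $2n-3$ obtainable from~\cite{F+23} to the optimal $n+k(p-1)-2$. The complete hypergraph on $r$ vertices has an $(r-2)$-connected box complex. Thus (a) contains Gao's theorem for $p$-groups, and (b) contains the prime case of Reiher's theorem, which is the essential one. Neither theorem is used in our proof. Together, (a) and (b) cover all abelian $p$-groups of rank at most two and all powers $n$ of $p$ with $n\ge\exp G$. In higher rank we leave the range $\exp G\le n<D(G)$ open.

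Let $\mathcal F$ be a family of nonempty subsets of $[t]$. The \textbf{Kneser hypergraph} $\KG^n(\mathcal F)$ consists of all sets of $n$ pairwise disjoint members of $\mathcal F$. The \textbf{colorability defect} $\cd^n(\mathcal F)$ is the least number of points left uncovered by $n$ disjoint subsets of $[t]$, none of which contains a member of $\mathcal F$. The next theorem was proved for $G=\Z/n$ in~\cite[Theorem~1.3]{F+23} (see Section~\ref{sec:kneser} for the proof):

\begin{thm}\label{thm:kneser}
Let $n$, $G$, and $r$ be as in Theorem~\ref{thm:sharp}, except that in case {\rm(b)} the integer $n\ge2$ may be arbitrary. If $\cd^n(\mathcal F)\ge r$, then every $G$-coloring of $\KG^n(\mathcal F)$ has a zero-sum hyperedge.
\end{thm}

For example, every $(\Z/n)^2$-coloring of the $k$-subsets of $[nk+3n-3]$ has a zero-sum matching of size $n$. The case $k=1$ is Reiher's theorem.

\subsection{Colorings by Arbitrary Cyclic Groups}

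Let $\kappa(n)$ be the least $d$ such that every $\Z/n$-coloring of every $n$-uniform hypergraph with a $d$-connected box complex has a zero-sum hyperedge. Put $\kappa(n)=\infty$ if there is no such $d$. The last theorem shows in particular that Theorem~\ref{thm:sharp}(b) with $m=1$ is true for prime powers only (see Section~\ref{sec:cyclic} for the proof).

\begin{thm}\label{thm:cyclic}
For every $n\ge2$,
\[
\kappa(n)=\begin{cases}
2n-3&\text{if $n$ is a prime power,}\\
3n-6&\text{if $n=2p^k$ with $p$ an odd prime and $k\ge1$,}\\
\infty&\text{otherwise.}
\end{cases}
\]
In the first two cases the same connectivity suffices for every group of order $n$.
\end{thm}

The third case rests on a theorem of Avvakumov and Kudrya~\cite{AK21} about equivariant maps, which leaves twice a prime power open.

\section{Background: Equivariant Chain Maps}\label{sec:background}

By a complex we mean a finite polyhedral complex, and a poset stands for its order complex; see~\cite{Bjo95} for the basics. For a finite set $V$, let $\Delta_V$ be the simplex of probability measures on $V$. We put $\Delta=\Delta_{[n]}$, so that $\partial\Delta\cong S(W_n)$ equivariantly.

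The faces of $(\Delta_V)^n$ are called \textbf{boxes}, and we denote them by their vertex sets $A_1\times\dots\times A_n$. Let $X(H)\subseteq(\Delta_V)^n$ consist of the boxes all of whose vertices are orderings of hyperedges. The sides $A_i$ of such a box are disjoint, so $\Sym_n$ acts freely on $X(H)$.

\begin{lem}\label{lem:join}
There is an $\Sym_n$-equivariant map $B(H)\to\partial\Delta*X(H)$ that is a homotopy equivalence.
\end{lem}

\begin{proof}
Write the points of $B(H)$ in join coordinates $\sum\lambda_i\mu_i$, and let $B_0$ be the subcomplex where some $\lambda_i$ vanishes. Then $B(H)$ is obtained by attaching $\Delta\times X(H)$ to $B_0$ along $\partial\Delta\times X(H)$. Moving all $\mu_i$ linearly to one fixed vertex of $\Delta_V$ shows that the equivariant map $\lambda\colon B_0\to\partial\Delta$ is a homotopy equivalence. By the gluing lemma, so is the induced map from $B(H)$ to $\partial\Delta\cup_{\partial\Delta\times X(H)}(\Delta\times X(H))$. This space is $\partial\Delta*X(H)$, because $\Delta$ is the cone over $\partial\Delta$.
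\end{proof}

Chains and cohomology have coefficients in $\F_p$. We write $\tC(K)$ for the augmented cellular chain complex of $K$, and call a chain map \textbf{augmented} if it is the identity in degree $-1$.

\begin{defn}
For complexes $K,K'$ with an action of a group $\Gamma$, write $K\preceq K'$ if there is a $\Gamma$-equivariant augmented chain map $\tC(K)\to\tC(K')$.
\end{defn}

This relation is transitive, and it holds if there is an equivariant simplicial map $K\to K'$. Up to a shift of degree, $\tC$ turns joins into tensor products. Hence $\preceq$ is preserved by joins, and $K\preceq K'$ implies $K^{*I}\preceq K'^{*I}$ for the action of $\Gamma\times\Sym_I$.

We use the \emph{acyclic carrier lemma} in the following form. Let $\Gamma$ act freely on a poset $P$, and let $A\mapsto K(A)$ be a monotone equivariant assignment of contractible subcomplexes of $K$ to the elements of $P$. Then some equivariant augmented chain map $\tC(P)\to\tC(K)$ sends each simplex with largest element $A$ into $\tC(K(A))$. Any two such maps are chain homotopic, and one that is given on an invariant subcomplex extends to $P$.

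Our Borsuk--Ulam theorem is a chain-level form of the usual one for elementary abelian groups; compare~\cite{Vol96}, and~\cite{Zie02} for $\Z/p$. It relies on the localization theorem~\cite[III.3]{tD87}: if $E=(\Z/p)^k$ acts on a complex $K$ without fixed points, then the map $H^*(BE)\to H^*_E(K)$ to Borel cohomology is not injective.

\begin{lem}\label{lem:BU}
Let $E=(\Z/p)^k$, and let $K\preceq K'$ be $E$-complexes such that $K'$ has no fixed point and $\dim K'\le d$. Then no $d$-connected $E$-space maps equivariantly to $K$.
\end{lem}

\begin{proof}
Suppose that $Y$ does, and let $F$ be a free resolution of $\F_p$ over $\F_p[E]$. All chain maps below are equivariant and respect augmentations. By connectivity, the truncation $F_{\le d+1}$ maps to the singular chains of $Y$, and so to those of $K$. Barycentric subdivision is an equivariant quasi-isomorphism from the cellular to the singular chains of $K$. As $F_{\le d+1}$ is free, we obtain maps $F_{\le d+1}\to C_*(K)\to C_*(K')$. Since $C_{d+1}(K')=0$, the composite extends by zero to a chain map $F\to C_*(K')$. This induces a left inverse of $H^*(BE)\to H^*_E(K')$, a contradiction.
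\end{proof}

\section{A box complex criterion for $p$-groups}\label{sec:series}

For a finite set $I$, let $Z_I(G)$ be the poset of tuples $(A_i)_{i\in I}$ of nonempty subsets of $G$ with no zero-sum transversal, ordered by inclusion in each entry. It is the face poset of a subcomplex of $(\Delta_G)^I$. A $G$-coloring of $H$ without zero-sum hyperedges induces an $\Sym_n$-equivariant map $X(H)\to Z_{[n]}(G)$. The next lemma turns the induction on divisors from~\cite{EGZ61} into a map.

\begin{lem}\label{lem:series}
Let $G=G_0\trianglerighteq\dots\trianglerighteq G_k=1$ have quotients $Q_j=G_{j-1}/G_j$. Let $I=I_1\times\dots\times I_k$ and $I_{>j}=I_{j+1}\times\dots\times I_k$. Then there is a $\prod_j\Sym_{I_j}$-equivariant map
\[
Z_I(G)\to Z_{I_1}(Q_1)^{*I_{>1}}*Z_{I_2}(Q_2)^{*I_{>2}}*\dots*Z_{I_k}(Q_k).
\]
On the $j$th factor $\Sym_{I_j}$ acts diagonally, the later groups permute the copies, and the earlier ones act trivially.
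\end{lem}

\begin{proof}
By induction it suffices to map $Z_I(G)$ to $Z_{I_1}(Q_1)^{*I_{>1}}*Z_{I_{>1}}(G_1)$. Let $A\in Z_I(G)$ and $\beta\in I_{>1}$. Let $N_\beta$ be the set of elements of $G_1$ that are products, in some order, of a transversal of the block $(A_{\alpha,\beta})_{\alpha\in I_1}$.

If all $N_\beta$ are nonempty, then $(N_\beta)_\beta\in Z_{I_{>1}}(G_1)$, and we send $A$ to this vertex. Otherwise each block with $N_\beta=\emptyset$ reduces modulo $G_1$ to a vertex of the $\beta$th copy of $Z_{I_1}(Q_1)$, and we send $A$ to the barycenter of these vertices. As $A$ runs through a chain, the vertices used in each factor of the join form a chain. So this equivariant assignment extends linearly.
\end{proof}

\begin{prop}\label{prop:factors}
Let $G$ have order $n$, and let $\Gamma$ be the direct product of its composition factors. If some $G$-coloring of $H$ has no zero-sum hyperedge, then there is a $\Gamma$-equivariant map $X(H)\to S(W_n)$.
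\end{prop}

\begin{proof}
For a finite group $Q$, let $W_Q\subset\R[Q]$ consist of the elements with coefficient sum zero. Following the proof of~\cite[Theorem~3.1]{F+23}, consider the $Q$-equivariant map
\[
(\Delta_Q)^Q\to W_Q,\qquad(\mu_g)_{g}\mapsto\sum_g g\mu_g-\sum_g g.
\]
At a zero, the matrix $(\mu_g(g^{-1}h))_{g,h}$ is doubly stochastic. By Birkhoff's theorem there is then a permutation $\pi$ of $Q$ with $\mu_g(g^{-1}\pi(g))>0$ for all $g$. The elements $g^{-1}\pi(g)$ multiply to $1$ along each cycle of $\pi$. Hence there is no zero on $Z_Q(Q)$, and we get a $Q$-equivariant map $Z_Q(Q)\to S(W_Q)$.

Now apply Lemma~\ref{lem:series} to a composition series, with $I_j=Q_j$. This maps $Z_\Gamma(G)$ equivariantly to the sphere of $\bigoplus_jW_{Q_j}\otimes\R[Q_{j+1}\times\dots\times Q_k]\cong W_\Gamma=W_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:map}]
Here $\Gamma=(\Z/p)^k$. Given a coloring without zero-sum hyperedges, Lemma~\ref{lem:join} and Proposition~\ref{prop:factors} yield an equivariant map $B(H)\to S(W_n)*S(W_n)=S(W_n\oplus W_n)$.
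\end{proof}

\section{Zero-sums via the group algebra}\label{sec:algebra}

Olson's method~\cite{Ols69} writes the indicator function of zero-sums as a sum of functions of few variables. We show that any identity of this kind produces an equivariant chain map.

Let $\Lambda$ be the exterior algebra over $\F_p$ on generators $e_1,\dots,e_n$ of degree one, with the differential given by $\partial e_i=1$ and the Leibniz rule. Thus $\Lambda_{j+1}=\tC_j(\Delta)$. For nonempty $I\subseteq[n]$, let $\Lambda(I)$ be the subalgebra generated by the $e_i$ with $i\in I$. Multiplication by $e_{\min I}$ is a contraction of $\Lambda(I)$.

A function $h\colon V^n\to\F_p$ defines a linear map $D_h\colon C_*((\Delta_V)^n)\to\Lambda$ as follows. Suppose that a box is a product of oriented edges in the positions $i\in I$ and of vertices elsewhere. Its image is $\prod_{i\in I}e_i$, in increasing order, times the mixed difference of $h$ along these edges. All other boxes go to zero. For $n=1$ this reads $[v]\mapsto h(v)$ and $[v,v']\mapsto(h(v')-h(v))e_1$, which is a chain map. In general $D_h$ is linear in $h$, and $D_{h_1\otimes\dots\otimes h_n}=D_{h_1}\otimes\dots\otimes D_{h_n}$. Therefore $D_h$ is always a chain map, and $h\mapsto D_h$ is compatible with permutations of the coordinates.

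For $n\ge3$, let $\langle h\rangle$ be the $(n-2)$-cochain given by the coefficient of $e_3\cdots e_n$ in $D_h$.

\begin{lem}\label{lem:chain}
Let $\Gamma\le\Sym_n$ act freely on a subcomplex $X\subseteq(\Delta_V)^n$, and let $1\le d<n$. For $I\subseteq[n]$ with $1\le|I|\le d$, let $g_I\colon V^n\to\F_p$ depend only on the coordinates in $I$. Suppose that $g_{\gamma I}(\gamma v)=g_I(v)$ for all $\gamma\in\Gamma$, and that $1+\sum_Ig_I$ vanishes on the vertices of $X$. Then there is an equivariant augmented chain map
\[
\theta\colon\tC(X)\to\tC(\Delta^{(d-1)})
\]
to the $(d-1)$-skeleton of $\Delta$. If $d=n-1\ge2$, then $\theta$ pulls back a generator of $\tH^{n-2}(\partial\Delta)$ to the class of $\langle g_{\{2,\dots,n\}}\rangle$.
\end{lem}

\begin{proof}
The map $D_{g_I}$ takes $C_*(X)$ into the exact complex $\Lambda(I)$. It is equivariant for the stabilizer of $I$, over which $C_*(X)$ is free. Hence $D_{g_I}=\partial\eta_I+\eta_I\partial$ for some $\eta_I\colon C_*(X)\to\Lambda(I)$ of degree one that is equivariant for this stabilizer. Choose $\eta_I$ for one set in each $\Gamma$-orbit, and transport it to the others.

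Then $\eta=\sum_I\eta_I$ is $\Gamma$-equivariant, and $\partial\eta+\eta\partial=-D_1$ on $C_*(X)$. The map $D_1$ is the augmentation in degree zero and vanishes in higher degrees. So we may define $\theta=(-1)^{j+1}\eta$ on $C_j(X)$.

For the last claim we may ignore the action. The map $\eta_I'=e_{\min I}D_{g_I}$ is another null-homotopy of $D_{g_I}$. Up to the same signs, $\eta_I-\eta'_I$ is a chain map into the contractible complex $\Lambda(I)$. Replacing each $\eta_I$ by $\eta_I'$ therefore changes $\theta$ by a chain homotopy. The coefficient of $e_2\cdots e_n$ represents a generator of $\tH^{n-2}(\partial\Delta)$. Only $I=\{2,\dots,n\}$ contributes to this coefficient in $\sum_I\eta'_I$, and its contribution is $\langle g_I\rangle$.
\end{proof}

From now on, $\tau\colon\F_p[G]\to\F_p$ denotes the coefficient of the identity.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}{\rm(a)}]
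Let $c$ be a coloring without zero-sum hyperedges, and let $d=L(G)-1$. Fix a linear order on $V$, and put
\[
g_I(v)=\tau\Big(\prod_{i\in I}(c(v_i)-1)\Big),
\]
with the factors arranged by increasing $v_i$. Then $g_\emptyset=1$, and $g_I=0$ for $|I|>d$. The sum of all $g_I(v)$ is $\tau(\prod_ic(v_i))$, which vanishes on the vertices of $X(H)$. Apply Lemma~\ref{lem:chain} with the elementary abelian group of order $n$. It gives
\[
\partial\Delta*X(H)\preceq\partial\Delta*\Delta^{(d-1)}.
\]
The complex on the right has dimension $n+d-2=r-2$. It has no fixed point, since $d<n$ and the group is transitive on $[n]$. By Lemmas~\ref{lem:join} and~\ref{lem:BU}, no $(r-2)$-connected space maps equivariantly to $B(H)$.

For sharpness, let $H$ be complete on $t\ge n$ vertices. Then $X(H)$ is the deleted product of a simplex, which is $(t-n-1)$-connected~\cite{BSS81}. So $B(H)$ is $(t-2)$-connected. If $G=\bigoplus_i\Z/q_i$, take $t=r-1$, and use the color $0$ exactly $n-1$ times and the $i$th generator $q_i-1$ times. No hyperedge is zero-sum.
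\end{proof}

\section{A topological Kemnitz theorem}\label{sec:ranktwo}

Theorem~\ref{thm:sharp}(b) reduces to the following statement about the cyclic action of $\Z/p$ on $Z_{[p]}((\Z/p)^2)$. This action is free, since a constant $p$-tuple is zero-sum.

\begin{prop}\label{prop:kemnitz}
There is a free $\Z/p$-complex $K$ with $\dim K\le3p-4$ and $Z_{[p]}((\Z/p)^2)\preceq K$.
\end{prop}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}{\rm(b)}]
Let $n=p^k$ and $m=p^l$, and suppose that some coloring has no zero-sum hyperedge. Apply Lemma~\ref{lem:series} with $I_j=\Z/p$ and $G_j=\{g\mid p^{k-j}g=0\}$. Then $Q_j=\Z/p$ for $j\le k-l$, and $Q_j=(\Z/p)^2$ otherwise. In the first case let $K_j=Z_{[p]}(\Z/p)$, which is free and has dimension at most $p-2$ by the Cauchy--Davenport theorem. In the second case take $K_j$ from Proposition~\ref{prop:kemnitz}.

By Lemmas~\ref{lem:join} and~\ref{lem:series}, $B(H)$ maps $(\Z/p)^k$-equivariantly to a complex that is $\preceq K'$, where
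\[
K'=\partial\Delta*K_1^{*p^{k-1}}*K_2^{*p^{k-2}}*\dots*K_k.
\]
The $j$th copy of $\Z/p$ acts freely on the join power of $K_j$, and $\partial\Delta$ has no fixed point. So $K'$ has none. Moreover,
\[
\dim K'+1\le(n-1)+\sum_{j=1}^kp^{k-j}(p-1)+\sum_{j>k-l}2p^{k-j}(p-1)=2(n-1)+2(m-1)=r-1.
\]
This contradicts Lemma~\ref{lem:BU}.

For sharpness, color the complete hypergraph on $r-1$ vertices with $n-1$ copies each of $(0,0)$ and $(0,1)$, and $m-1$ copies each of $(1,0)$ and $(1,1)$. In a zero-sum hyperedge all second coordinates would agree, and then all first coordinates would be $0$. But no color occurs $n$ times.
\end{proof}

For the rest of the section let $G=\F_p^2$, $n=p$, and $Z=Z_{[p]}(G)$. If $p=2$, then $Z$ consists of pairs of disjoint sets and has dimension $2$, so $K=Z$ will do. We assume $p\ge3$.

For $A\in Z$, let $\aff A$ be the tuple of affine hulls of the $A_i$. Each hull is a point, a line, or the plane. Let $Y\subseteq Z$ consist of the tuples with at least $p-1$ planes. Let $Z^+$ consist of $Y$ and the tuples with $p-2$ planes and two lines of different directions. Both sets are upward closed. Put $Z^-=Z\setminus Z^+$. We will show that
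\[
Z^-\preceq(\Z/p)^{*(2p-2)}\qquad\text{and}\qquad Z^+\preceq\partial\Delta.
\]
As $Z$ is a subcomplex of $Z^-*Z^+$, this proves Proposition~\ref{prop:kemnitz}. Affine hulls are also used in~\cite[Section~5]{Tiny26}, for the smaller poset in which zero-sums of all lengths up to $p$ are forbidden.

\subsection{Tuples with Small Hulls}

\begin{lem}
There is an equivariant simplicial map $Z^-\to(\Z/p)^{*(2p-2)}$.
\end{lem}

\begin{proof}
It suffices to map the poset $P=\{\aff A\mid A\in Z^-\}$. No member of $P$ is a constant tuple. Indeed, if all $A_i$ span the same point or the same line, then $0\in\sum A_i$, in the latter case by Cauchy--Davenport. So there is an equivariant function $\varepsilon\colon P\to\Z/p$.

Call $F\in P$ \emph{parallel} if it consists of planes and of at least two lines, all with the same direction. Let $\nu(F)$ be the sum of the codimensions of the entries of $F$, increased by one if $F$ is parallel. By the definition of $Z^-$ we have $3\le\nu(F)\le2p$.

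Suppose that $F<F'$ in $P$ and $\nu(F)=\nu(F')$. Then $F'$ is parallel and $F$ is not. Moreover, $F$ arises from $F'$ by shrinking one line to a point, or one plane to a line of a new direction. In either case $F$ determines $F'$, because $F'$ has at least two lines. Put $\widehat F=F'$ if such an $F'$ exists, and $\widehat F=F$ otherwise. Comparable elements with the same value of $\nu$ now have the same $\widehat F$. Hence $F\mapsto(\varepsilon(\widehat F),\nu(F))$ is simplicial, and it is equivariant.
\end{proof}

\subsection{Tuples with Large Hulls}

Write $[a]$ for the basis element of $\F_p[G]$ belonging to $a\in G$. Recall that $J^{2p-1}=0$, and that $[a]-1\mapsto a$ induces an isomorphism $J/J^2\cong G$. For nonempty $B\subseteq G$, let $M(B)$ be the set of elements of $1+J$ supported on $B$, and let $M_0(B)=M(B)\cap(1+J^2)$. Then $M_0(B)\neq\emptyset$ if and only if $0\in\aff B$. For $A\in Z$ we have
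\begin{equation}\label{eq:vanish}
\tau(u_1\cdots u_p)=0\quad\text{whenever each $u_i$ is supported on $A_i$.}
\end{equation}

\begin{lem}\label{lem:Y}
$Y\preceq\partial\Delta$.
\end{lem}

\begin{proof}
For $A\in Y$ define a subcomplex of $(\Delta_{1+J})^p$ as a union of boxes:
\[
T(A)=\bigcup_{i=1}^pM_0(A_1)\times\dots\times M_0(A_{i-1})\times M(A_i)\times M_0(A_{i+1})\times\dots\times M_0(A_p).
\]
At most one $M_0(A_i)$ is empty. If one is, then $T(A)$ is a single box, and otherwise the $p$ boxes have a common point. So $T(A)$ is contractible.

Let $T=\bigcup_{A\in Y}T(A)$. Every $u\in1+J$ satisfies $u^p=1$, so by~\eqref{eq:vanish} no vertex of $T$ is a constant tuple. Hence $\Z/p$ acts freely on $T$. Put $g_I(u)=\tau(\prod_{i\in I}(u_i-1))$. At a vertex of $T$ the sum of all $g_I$ vanishes by~\eqref{eq:vanish}, while $g_\emptyset=1$, and $g_{[p]}=0$ because $J\cdot(J^2)^{p-1}=0$. Lemma~\ref{lem:chain} with $d=p-1$ gives $\theta\colon\tC(T)\to\tC(\partial\Delta)$. The carriers $T(A)$ give an equivariant map $\varphi\colon\tC(Y)\to\tC(T)$, and $\theta\varphi$ is as required.
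\end{proof}

\begin{lem}
The map $\theta\varphi$ extends equivariantly to $\tC(Z^+)$. Thus $Z^+\preceq\partial\Delta$.
\end{lem}

\begin{proof}
For a tuple $F$ consisting of $p-2$ planes and two lines of different directions, let $S_F=\{A\in Z\mid\aff A\ge F\}$. Each chain of $Z^+$ that is not contained in $Y$ lies in exactly one $S_F$, and $\Z/p$ permutes the tuples $F$ freely. So it suffices to extend $\theta\varphi$ from $S_0=S_F\cap Y$ to $S=S_F$ for one $F$ in each orbit, with no equivariance required. After renumbering the entries and choosing linear coordinates $(x,y)$ on $G$, we may assume that
\[
F=(\ell_1,\ell_2,G,\dots,G),\qquad\ell_1=\{y=y_0\},\qquad\ell_2=\{x=x_0\}.
\]
The complex $\tC(\partial\Delta)$ is homotopy equivalent to $\F_p$ placed in degree $p-2$. Therefore a chain map $\tC(S_0)\to\tC(\partial\Delta)$ extends to $\tC(S)$ as soon as the pullback of a generator of $\tH^{p-2}(\partial\Delta)$ extends to $S$. By Lemma~\ref{lem:chain}, this pullback is the class of $\varphi^*\langle g\rangle$, where $g=g_{\{2,\dots,p\}}$.

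For $A\in S$ consider the box
\[
U(A)=M(A_1)\times M(A_2)\times M_0(A_3)\times\dots\times M_0(A_p).
\]
For $A\in S_0$ let $U_0(A)=U(A)\cap T(A)$. This is the union of the first two boxes in the definition of $T(A)$, and it is again contractible. Let $U$ and $U_0$ be the unions of all $U(A)$ and of all $U_0(A)$. Choose an augmented chain map on $\tC(S_0)$ carried by the $U_0(A)$, and extend it to $\psi\colon\tC(S)\to\tC(U)$ using the carriers $U(A)$. On $S_0$ the maps $\psi$ and $\varphi$ are homotopic as maps to $\tC(T)$, since both are carried by the $T(A)$. It therefore suffices to find a cocycle on $U$ that agrees with $\langle g\rangle$ on $U_0$.

Let $\pi$ be the linear endomorphism of $\F_p[G]$ with $\pi[(x,y)]=[(x,0)]$, and put
\[
h(u)=\tau\Big(\big([(x_0,0)]-[(0,y_0)]-\pi(u_1u_2)\big)\,u_3\cdots u_p\Big).
\]
We claim that $\langle h\rangle$ is such a cocycle. Fix $A\in S$ and a cell
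\[
\sigma=\{u_1\}\times\{u_2\}\times[u_3,u_3']\times\dots\times[u_p,u_p']
\]
of $U(A)$; both cochains vanish on cells of any other shape. Let $\rho=\prod_{i\ge3}(u_i'-u_i)\in J^{2p-4}$, and define $q\colon G\to\F_p$ by $q(b)=\tau([b]\rho)$. Since $J^3\rho=0$, all third differences of $q$ vanish, so $q$ is a polynomial of degree at most two. By~\eqref{eq:vanish}, it vanishes on $A_1+A_2$.

If $A_1$ spans the plane and $b,b'\in A_2$, then the affine function $z\mapsto q(z+b)-q(z+b')$ vanishes on $A_1$, and hence everywhere. So $q$ is invariant under translation by differences of elements of $A_2$. The same holds with $A_1$ and $A_2$ exchanged. We now check that $q(x,0)$ takes a single value $w$ for $(x,y)\in A_1+A_2$.

\begin{compactenum}[(1)]
\item If $A_1$ and $A_2$ both span the plane, then $q=0$ and $w=0$.
\item If $A_1$ spans the plane and $A_2$ spans $\ell_2$, then $q$ depends only on $x$, and $w=0$.
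\item If $A_1$ spans $\ell_1$ and $A_2$ spans the plane, then $q$ depends only on $y$, and $w=q(0,0)$.
\item If $A_1$ spans $\ell_1$ and $A_2$ spans $\ell_2$, then $A_1+A_2$ is a grid with at least two rows and two columns. So $q$ has no $xy$ term, and $q(x,0)-q(x',0)=q(x,y)-q(x',y)=0$ for grid points $(x,y)$ and $(x',y)$.
\end{compactenum}

The element $u_1u_2$ is supported on $A_1+A_2$ and has coefficient sum one. Hence
\[
\langle h\rangle(\sigma)=q(x_0,0)-q(0,y_0)-w.
\]
This does not depend on $u_1\in M(A_1)$ or $u_2\in M(A_2)$. So the coefficients of $e_1e_3\cdots e_p$ and $e_2e_3\cdots e_p$ in $D_h$ vanish on $U(A)$. As $D_h$ is a chain map, $\langle h\rangle$ is a cocycle on $U$.

Finally let $A\in S_0$ and $\sigma\subseteq U_0(A)$. We compare $\langle h\rangle(\sigma)$ with $\langle g\rangle(\sigma)=\tau((u_2-1)\rho)$. In case~(1) both vanish. In case~(2) both equal $q(x_0,0)-q(0,0)$. In case~(3) we use that $(u_1-1)(u_2-1)\in J^3$ on $U_0(A)$. Together with~\eqref{eq:vanish} this gives
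\[
\tau((u_2-1)\rho)=\tau(u_1(u_2-1)\rho)=-\tau(u_1\rho)=-q(0,y_0),
\]
which is again $\langle h\rangle(\sigma)$. Case~(4) does not occur in $S_0$. This proves the lemma, and with it Proposition~\ref{prop:kemnitz}.
\end{proof}

\section{Proof of Theorem~\ref{thm:kneser}}\label{sec:kneser}

\begin{proof}[Proof of Theorem~\ref{thm:kneser}]
Let $P$ be the poset of tuples $(B_1,\dots,B_n)$ of disjoint subsets of $[t]$ of total size greater than $t-r$. It consists of the top $r$ ranks of the face poset of the shellable complex $[n]^{*t}$. Rank selection preserves shellability~\cite[Section~11]{Bjo95}, so $P$ is $(r-2)$-connected. Since $\cd^n(\mathcal F)\ge r$, the face $\bigcup_i\{F\in\mathcal F\mid F\subseteq B_i\}\times\{i\}$ of $B(\KG^n(\mathcal F))$ is nonempty for each element of $P$. This defines an equivariant map $P\to B(\KG^n(\mathcal F))$, so Theorem~\ref{thm:sharp} settles the case of prime powers.

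For the remaining $n$ in case~(b) we use K\v r\'\i\v z's induction~\cite{Kri00}, as in~\cite{F+23}. Call $(G,n,r)$ \emph{good} if the implication in the theorem holds for all $\mathcal F$. We claim that if $(G/N,n',r')$ and $(N,n'',r'')$ are good, then so is $(G,n'n'',r)$ with $r=n''(r'-1)+r''$.

Let $\cd^{n'n''}(\mathcal F)\ge r$. Let $\mathcal G$ be the family of all $B\subseteq[t]$ with $\cd^{n'}(\mathcal F|_B)\ge r'$, where $\mathcal F|_B$ consists of the members of $\mathcal F$ inside the ground set $B$. If $n''$ disjoint sets outside $\mathcal G$ covered all but $r''-1$ points, then splitting each of them would give $\cd^{n'n''}(\mathcal F)\le r-1$. Hence $\cd^{n''}(\mathcal G)\ge r''$. Each $B\in\mathcal G$ contains $n'$ disjoint members of $\mathcal F$ whose colors add up to an element of $N$, and we color $B$ by this element. A zero-sum hyperedge of $\KG^{n''}(\mathcal G)$ then yields one of $\KG^{n'n''}(\mathcal F)$, proving the claim.

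Now let $G=\Z/m\oplus\Z/n$ with $n$ composite, and use induction on $n$. If $m<n$, choose a prime $p\mid n/m$ and $N\cong\Z/m\oplus\Z/(n/p)$, with $r'=2p-1$. If $m=n$, choose a prime $p\mid n$ and $N=pG$, with $r'=4p-3$. In both cases the claim, with $n'=p$ and $n''=n/p$, gives $r=2m+2n-3$.
\end{proof}

\section{Erd\H os--Ginzburg--Ziv beyond prime powers}\label{sec:cyclic}

\subsection{The Upper Bound for Twice a Prime Power}

\begin{lem}\label{lem:twice}
Let $n=2p^k$ with $p$ odd and $k\ge1$, and let $E=(\Z/p)^k$. Let $X$ be an $(E\times\Z/2)$-complex with $\tH_i(X;\F_p)=0$ for $i\le2n-5$. Then there is no equivariant map $X\to S(W_n)$.
\end{lem}

\begin{proof}
Let $\iota$ generate $\Z/2$. We have $W_n=U\oplus\R$ with $U=W_E\otimes\R[\Z/2]$, where $E$ acts trivially on $\R$ and $\iota$ acts by $-1$. The $(-1)$-eigenspace of $\iota$ on $U$ has even dimension $p^k-1$, so $\iota$ preserves the orientation of $U$. As an $E$-representation, $U$ is a sum of nontrivial complex characters. Its Euler class $e\in H^{n-2}(BE)$ is thus a product of nonzero linear forms in the polynomial part of $H^*(BE)$, and $e^2\ne0$.

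Suppose that $(f,f')\colon X\to U\oplus\R$ is equivariant and nowhere zero. The zero set of $f$ splits by the sign of $f'$ into disjoint closed $E$-invariant sets $C_+$ and $C_-$, which $\iota$ exchanges. The pullback under $f$ of the Thom class of $U$ splits accordingly into classes in $H_E^{n-2}(X,X\setminus C_\pm)$. Their images $e_\pm\in H_E^{n-2}(X)$ satisfy
\[
e_++e_-=e,\qquad e_+e_-=0,\qquad\iota^*e_+=e_-.
\]
The map $H^i(BE)\to H^i_E(X)$ is bijective for $i\le2n-5$ and injective for $i=2n-4$. In particular $\iota^*$ is the identity in degree $n-2$. Thus $e_+=e_-=e/2$, and $e^2=0$ in $H^{2n-4}_E(X)$. This contradicts injectivity.
\end{proof}

\subsection{Hypergraphs without Zero-Sums}

\begin{lem}\label{lem:exists}
Suppose that $n$ is not a prime power, and let $Y$ be a free $\Sym_n$-complex. If $n$ is not twice a prime power, or if $\dim Y\le2n-5$, then there is an equivariant map $Y\to S(W_n)$.
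\end{lem}

\begin{proof}
The first case is~\cite[Theorem~1.1]{AK21}. For the second we apply the degree-zero method of~\cite{AK21,AKS23} to the suspension $\Sigma=W_n\cup\{\infty\}$.

Let $0<j<n$, and let $x\in W_n$ have stabilizer $\Gamma=\Sym_j\times\Sym_{n-j}$. Take concentric balls $B'\subset B$ about $x$ such that the translates of $B$ are disjoint and miss $0$. Modify the identity of $\Sigma$ on $B$ as follows. Stretch $B\setminus\operatorname{int}B'$ radially onto $B$, and map $B'$ by a $\Gamma$-homeomorphism $B'/\partial B'\to\Sigma$ that takes $\partial B'$ to $x$. Extending equivariantly changes the degree by $\pm\binom nj$. Both signs are available, since the reflection of $B'$ in the direction of $x$ commutes with $\Gamma$. We may repeat this at different multiples of $x$. The numbers $\binom nj$ have no common factor, so we obtain an equivariant map $f\colon\Sigma\to\Sigma$ of degree zero that fixes $0$ and $\infty$.

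Let $\Omega$ be the space of paths from $0$ to $\infty$ in $\Sigma$. It is connected, and $f$ induces an equivariant self-map of $\Omega$ that is zero on all homotopy groups. After composing with this self-map, any equivariant map from a skeleton of $Y$ to $\Omega$ extends to the next skeleton. So there is an equivariant map $Y\to\Omega$. By Freudenthal's theorem, the inclusion of meridians $S(W_n)\to\Omega$ is $(2n-5)$-connected. As $Y$ is free and $\dim Y\le2n-5$, our map deforms equivariantly into $S(W_n)$.
\end{proof}

The next construction adapts to hypergraphs the universality theorems of Csorba~\cite{Cso07} and of Dochtermann and Schultz~\cite{DS12}.

\begin{lem}\label{lem:realize}
Let $Y$ be a free simplicial $\Sym_n$-complex with an equivariant map $f\colon Y\to S(W_n)$. Then there is an $n$-uniform hypergraph $H$ with $X(H)\simeq Y$ that has a $\Z/n$-coloring without zero-sum hyperedges.
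\end{lem}

\begin{proof}
Choose $\epsilon>0$ such that every point of $S(W_n)$ has a coordinate above $\epsilon$ and one below $-\epsilon$. Let $P$ be the poset of nonempty faces of $Y$, identified with their barycenters, and write $y\sim y'$ if $y\le y'$ or $y'\le y$. After subdividing, we may assume that $y\sim y'$ implies $\|f(y)-f(y')\|<\epsilon$, and that $y\sim y'\sim\gamma y$ implies $\gamma=1$.

Call $(y_1,\dots,y_n)\in P^n$ \emph{nested} if $y_i\sim y_j$ for all $i,j$. Let $V=(P\times[n])/\Sym_n$, and let $H$ consist of the sets $\{[y_1,1],\dots,[y_n,n]\}$ for nested tuples. These $n$ vertices are distinct, since $y_j=\gamma y_i$ forces $\gamma=1$. Give $[y,i]$ the color $1$ if $f(y)_i>0$, and $0$ otherwise. Comparing each $f(y_i)$ with $f(y_1)$ shows that every hyperedge contains both colors, so none is zero-sum.

Let $X'\subseteq(\Delta_P)^n$ consist of the boxes whose vertices are all nested. We show that $(y_i)_i\mapsto([y_i,i])_i$ identifies $X'$ with $X(H)$. Every ordering of a hyperedge is in the image, because $[y_{\gamma i},\gamma i]=[\gamma^{-1}y_{\gamma i},i]$. Suppose that the images of nested tuples $y,y'$ agree outside position $j$. Then $y_i'=\gamma_iy_i$ with $\gamma_i(i)=i$ for $i\ne j$. From $\gamma_iy_i\sim\gamma_ly_l\sim\gamma_ly_i$ we see that all $\gamma_i$ are equal, and hence trivial. Thus $y$ and $y'$ agree outside position $j$. It follows that each vertex of $X(H)$ has a unique lift, and that within a box the $i$th entry of the lift depends only on the $i$th entry of the vertex. So boxes lift to boxes, and $X'\cong X(H)$.

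It remains to show $X'\simeq P$. Relate a box $A$ of $X'$ to a nonempty chain $\sigma$ of $P$ if every element of $C=\bigcup A_i$ is comparable to every element of $\sigma$. This relation is closed under passing to faces. By Quillen's relation lemma~\cite[Theorem~10.10]{Bjo95}, it suffices to show that its fibers on both sides are contractible. The fiber over $\sigma$ is star-shaped about $(z,\dots,z)$ for any $z\in\sigma$. The fiber over $A$ is the poset $N$ of elements comparable to all of $C$, and we show that $N$ is a cone.

Let $C_0$ be the component of a minimal element of $C$ in the incomparability graph of $C$. If $C_0=\{z\}$, then $z$ is a cone point. Otherwise $C_0$ meets only one $A_i$, since elements of different sides are comparable. So $C\setminus C_0$ is nonempty. By connectedness, an element comparable to all of $C_0$ lies above all of $C_0$ or below all of it. By minimality, the elements of $C\setminus C_0$ lie above. Therefore the union $z$ of the faces in $C_0$ is a face. It lies in $N$ and is comparable to every element of $N$.
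\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
For prime powers use Theorem~\ref{thm:sharp}(a), together with $L(G)\le|G|$ and $L(\Z/n)=n$.

Let $n=2p^k$ with $p$ odd, and let $B(H)$ be $(3n-6)$-connected. By Lemma~\ref{lem:join}, $\tH_i(X(H))\cong\tH_{i+n-1}(B(H))=0$ for $i\le2n-5$. A group of order $n$ has a Sylow $p$-subgroup of index two, so the product of its composition factors is $(\Z/p)^k\times\Z/2$. By Proposition~\ref{prop:factors} and Lemma~\ref{lem:twice}, every coloring by such a group has a zero-sum hyperedge.

For the lower bounds, let $n$ not be a prime power, and let $Y=\Sym_n^{*(d+1)}$. This complex is free, $d$-dimensional, and $(d-1)$-connected. Take $d=2n-5$ if $n$ is twice a prime power, and any $d$ otherwise. Lemmas~\ref{lem:exists} and~\ref{lem:realize} give a hypergraph $H$ and a $\Z/n$-coloring without zero-sum hyperedges, where $B(H)\simeq S^{n-2}*Y$ is $(n+d-2)$-connected. Hence $\kappa(n)>3n-7$ in the first case, and $\kappa(n)=\infty$ in the second.
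\end{proof}

\end{document}
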